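\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\renewcommand{\phi}{\varphi}
\newcommand{\C}{\mathfrak C}
\newcommand{\U}{\mathfrak U}
\newcommand{\J}{\mathcal J}
\newcommand{\Inv}{\widetilde{\mathrm{Inv}}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\ind}{\mathrel{\downarrow}}
\newcommand{\nind}{\mathrel{\not\downarrow}}
\newcommand{\gt}[2]{\langle #1/#2\rangle}

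\begin{document}

\title{Dimensionality, Domination and Boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mennuni conjectured that a stable theory is dimensional if and only if it has boundedly many types up to domination-equivalence. This was known when all types have finite weight. We prove the conjecture for every countable theory.

The main step is Theorem \ref{three model}: in a countable dimensional theory, every non-algebraic type dominates a non-algebraic type based on any prescribed $\aleph_1$-saturated model. We assume nothing about weight or about non-orthogonality to regular types.

We also show that the domination monoid of an unstable theory is never bounded. So a countable theory has a domination monoid which is independent of the monster model exactly when it is stable and dimensional.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

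A stable theory is \emph{dimensional} (or non-multidimensional) when every non-algebraic type is non-orthogonal to a type which does not fork over $\emptyset$. This notion is due to Shelah \cite[V]{Sh}. It says that there are no large families of pairwise orthogonal types. One expects it to say more, namely that there are no large families of essentially different types at all.

To make this precise, we use domination, which goes back to Lascar \cite{La}. Let $\U$ be a monster model of a complete theory, and let $p(x),q(y)$ be types over $\U$, each invariant over a small set. Following \cite{Me}, we write $p\geq q$ when there is a small set of formulas $\rho(x,y)$ such that $p\cup\rho$ is consistent and implies $q$. We write $p\sim q$ when $p\geq q\geq p$. The set of $\sim$-classes of invariant types in finitely many variables is denoted by $\Inv(\U)$. In a stable theory it is a monoid under the non-forking product, the \emph{domination monoid}. The theory is \emph{bounded} when $|\Inv(\U)|$ has a bound which does not depend on $\U$. If $\U_0$ is a small submodel of $\U_1$, then extending invariant types gives a map $\mathfrak e:\Inv(\U_0)\to\Inv(\U_1)$.

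\begin{conjecture}[{Mennuni \cite[Conjecture 5.15]{Me}}]\label{conj}
For a stable theory $T$, the following are equivalent:
\begin{enumerate}
\item $T$ is bounded,
\item $T$ is dimensional,
\item $\mathfrak e$ is surjective.
\end{enumerate}
\end{conjecture}

The difficulty is to derive (1) and (3) from (2). For superstable theories this is classical, see \cite{Bu}. Mennuni \cite[Proposition 5.16]{Me} proved it for thin theories, that is, theories in which every type has finite weight. These proofs split a type into types of weight one, for which non-orthogonality and domination-equivalence coincide.

In a general stable theory there is no such splitting. Already a theory of modules, which is always dimensional, may have a type that is orthogonal to every type of weight one \cite{Pr}. Hart, Pillay and Starchenko \cite{HPS} overcame the lack of regular types for 1-based theories, by using groups. Without such an assumption, the missing step is to pass from `$p$ is non-orthogonal to $M$' to `$p$ dominates a type over $M$'. Properties of this kind were studied by Hyttinen \cite{Hy}; see the discussion in \cite[Section 5.3]{Me}.

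We prove two main theorems.

\begin{theorem}[Theorem \ref{three model} and Corollary \ref{descent}]
Suppose:
\begin{enumerate}
\item $T$ is countable, stable and dimensional, and
\item $M$ is an $\aleph_1$-saturated model of $T$.
\end{enumerate}
Then every type is domination-equivalent to a type which does not fork over $M$. Moreover, types which are conjugate over $\acl^{eq}(\emptyset)$ are domination-equivalent.
\end{theorem}

\begin{theorem}[Theorem \ref{characterization}]
For a countable complete theory $T$, the following are equivalent:
\begin{enumerate}
\item $T$ is stable and dimensional,
\item $|\Inv(\U)|\leq 2^{\aleph_0}$ for every $\U$,
\item $T$ is bounded,
\item $\mathfrak e$ is always surjective.
\end{enumerate}
In particular, Conjecture \ref{conj} holds for countable theories.
\end{theorem}

We do not settle Conjecture \ref{conj} for uncountable languages. Concerning unstable theories, Mennuni \cite[Section 4]{Me} proved that if $\Inv(\U)$ does not depend on $\U$ then $T$ is NIP. We improve `NIP' to `stable'.

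Here is the idea of the proof. Assume that $p$ dominates no non-algebraic type over $M$. We construct a non-algebraic type which is orthogonal to an independent conjugate of itself, dealing with one formula at a time. The types dominated by $p$ accumulate at certain regular types, which we call minimal. Close to a minimal type, forking by a given formula implies domination. Hence a type which is dominated by $p$, and is close to a minimal type, cannot fork with its conjugate by that formula. This property passes to products, provided that each factor is chosen much closer to its minimal type than the previous one. Finally, the types dominated by products of minimal types are dense among the types we need. So the construction can be repeated, and we take a limit.

Some ingredients come from earlier work. The ideal of formulas to which a type is foreign, and the minimal types of such an ideal, were studied by Laskowski and Shelah \cite{LS2}. The use of canonical bases to produce internal types, in the proof of Proposition \ref{open}, is due to Hrushovski \cite{Hr}. Our limit construction is a form of the Baire category theorem; countability is exploited through descriptive set theory in a related setting in \cite{LS1}.

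The paper is arranged as follows. In Section 2, we recall the facts that we use. In Section 3, we study orthogonality with respect to finitely many formulas. In Section 4, we introduce null formulas and minimal types. In Section 5, we prove the density statement. In Section 6, we prove the first main theorem, and in Section 7 the second.

\section{Domination and Orthogonality}

Until the end of Section 6, we assume:

\begin{hypothesis}
$T=T^{eq}$ is a countable complete stable theory, with monster model $\C$.
\end{hypothesis}

A \emph{type}, when no domain is mentioned, is a complete type over $\C$ in at most countably many variables. It is \emph{based on} $A$ when it is definable over $A$. Every type is based on a countable set. We write $p|A$ for the restriction of $p$ to $A$, $d_p\phi$ for the $\phi$-definition of $p$, and $p\otimes q$ for the non-forking product. We write $\gt aA$ for the non-forking extension to $\C$ of the strong type of $a$ over $A$. Independence is denoted by $\ind$.

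An \emph{a-model} is a small $\aleph_1$-saturated elementary submodel of $\C$. If $N$ is an a-model and $A\subseteq N$ is countable, then every countable tuple is mapped into $N$ by an automorphism fixing $A$. We refer to this as \emph{moving the tuple into $N$ over $A$}.

The next four facts are standard; see \cite[Chapter 1]{Pi} and \cite[III--V]{Sh}, and \cite[Section 5]{Me} for the comparison of the definitions of domination. Recall that $A$ \emph{dominates} $B$ over $N$ when $c\ind_NA$ implies $c\ind_NB$, for every $c$.

\begin{fact}\label{prime}
Let $N$ be an a-model and $A$ a set. Every a-model containing $N\cup A$ contains an a-model $N[A]$ which is prime over $N\cup A$ among a-models. The set $A$ dominates $N[A]$ over $N$. For every countable tuple $b$ from $N[A]$, the type $\tp(b/NA)$ is implied by a countable subset of itself.
\end{fact}

\begin{fact}\label{dom}
Let $p,q$ be based on an a-model $N$, and let $a\models p|N$. The following are equivalent:
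\begin{enumerate}
\item $p\geq q$,
\item $q|N$ is realized in $N[a]$,
\item $a$ dominates some realization of $q|N$ over $N$.
\end{enumerate}
The relation $\geq$ is a preorder, compatible with $\otimes$. If $p\geq q$ and $p\perp r$ then $q\perp r$.
\end{fact}

\begin{fact}\label{orth}
\mbox{}
\begin{enumerate}
\item $p\perp q$ if and only if $p(x)\cup q(y)$ is complete. In this case, if $p,q$ are based on $A$, then any realizations of $p|A$ and $q|A$ are independent over $A$. The converse holds when $A$ is an a-model.
\item If $p\perp q_1$ and $p\perp q_2$ then $p\perp q_1\otimes q_2$. A non-algebraic type is not orthogonal to itself.
\item Let $A=\acl(A)$, let $p$ be based on $d$, and let $\tau$ be an automorphism fixing $A$ pointwise with $\tau d\ind_Ad$. Then $p$ is non-orthogonal to some type based on $A$ if and only if $p\not\perp\tau p$.
\end{enumerate}
\end{fact}

The letters $\Delta,\Phi,\Psi$ denote finite sets of formulas without parameters, whose variables are divided into object variables and parameter variables. Let $p\restriction\Delta$ be the set of instances, and negated instances, of formulas from $\Delta$ which belong to $p$. We write $p\equiv_\Delta q$ when $p\restriction\Delta=q\restriction\Delta$. Let $R_\Delta(p)$ be the Cantor--Bendixson rank of $p\restriction\Delta$ in the space of $\Delta$-types over $\C$.

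\begin{fact}\label{local}
\mbox{}
\begin{enumerate}
\item For fixed $\Delta$, the rank $R_\Delta$ takes finitely many values. If $p$ is based on a model $N$, $q$ extends $p|N$ and $q\not\equiv_\Delta p$, then $R_\Delta(q)<R_\Delta(p)$.
\item If $A=\acl(A)$, $p|A=q|A$, and both $p\restriction\Delta$ and $q\restriction\Delta$ are definable over $A$, then $p\equiv_\Delta q$.
\end{enumerate}
\end{fact}

The following criterion is probably folklore. It is our only way of producing domination, so we prove it.

\begin{proposition}\label{criterion}
Let $N$ be an a-model. If $\gt b{Na}\perp\gt bN$, then $\gt aN\geq\gt bN$.
\end{proposition}

\begin{proof}
Let $q=\gt bN$ and suppose $c\ind_Na$. We show that $c\ind_Nb$. Let $\bar b=\langle b_i:i<\omega\rangle$ be a Morley sequence in $\gt b{Nc}$ over $\acl(Nabc)$. Then $\bar b\ind_Na$.

We prove by induction on $n$ that $b_{<n}$ is independent over $N$. Assume this for $n$. Then $b_{<n}$ realizes the $n$-th power of $q$ over $\acl(Na)$. By orthogonality, $b\ind_{Na}b_{<n}$, and so $b\ind_Nb_{<n}$. As $b$ and $b_n$ have the same type over $Nb_{<n}$, we get $b_n\ind_Nb_{<n}$.

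We have shown along the way that $b\ind_N\bar b$. The canonical base of $\gt b{Nc}$ lies in $\dcl(\bar b)$, so $b\ind_{N\bar b}c$. Hence $b\ind_Nc$.
\end{proof}

\section{Local Orthogonality}

In this section, all types are in finitely many variables.

\begin{definition}
Let $\Phi$ be a finite set of formulas $\phi(x,y,z)$. We write $s\perp_\Phi t$ when $s(x)\cup t(y)$ decides $\phi(x,y,c)$ for all $\phi\in\Phi$ and all $c\in\C$. Equivalently, $s(x)\cup t(y)$ implies $(s\otimes t)\restriction\Phi$.
\end{definition}

\begin{remark}\label{easy}
\mbox{}
\begin{enumerate}
\item $s\perp t$ if and only if $s\perp_\Phi t$ for every $\Phi$.
\item If $s\perp_\Phi t$ and both types are based on $A$, then $s|A\cup t|A$ decides the instances of $\Phi$ over $A$. Indeed, given realizations of $s|A$ and $t|A$, any further parameters can be conjugated over $A$ so as to be independent from them.
\item Given $s,t,\Delta$, there is $\Delta'$ such that $\tilde s\equiv_{\Delta'}s$ and $\tilde t\equiv_{\Delta'}t$ imply $\tilde s\otimes\tilde t\equiv_\Delta s\otimes t$. This is because $\phi(x,y,c)\in s\otimes t$ if and only if $d_s\phi(y,c)\in t$.
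\end{enumerate}
\end{remark}

Claim \ref{uniform} is a preparation for Proposition \ref{control}.

\begin{claim}\label{uniform}
Let $p_1,\dots,p_n$ be types in subtuples of $w$, let $\rho(w)$ be a countable set of formulas, and let $\alpha(w,z)$ be a formula with parameters. Suppose that $\bigcup_ip_i\cup\rho$ implies $\alpha(w,c)$ for every $c\in\C$. Then there are $\Delta$ and a finite $\rho_0\subseteq\rho$ such that $\bigcup_i(p_i\restriction\Delta)\cup\rho_0$ implies $\alpha(w,c)$ for every $c\in\C$.
\end{claim}

\begin{proof}
Fix formulas $\psi_1,\dots,\psi_n$ and a finite $\rho_0\subseteq\rho$. Consider the set of those $c$ for which there are $e_1,\dots,e_n$ such that $\psi_i(w,e_i)\in p_i$ for each $i$, and these formulas together with $\rho_0$ imply $\alpha(w,c)$. This set is definable, since the $p_i$ are definable. There are countably many sets of this form, and they cover the sort of $z$. By saturation, finitely many of them cover it.
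\end{proof}

The next proposition says that if local orthogonality of two types reduces to orthogonality of their restrictions to some of the variables, then the same is true for nearby types.

\begin{proposition}\label{control}
Suppose:
\begin{enumerate}
\item $s(u,v)$ and $s'(u',v')$ are types, with restrictions $h(v)$ and $h'(v')$, and
\item $s\cup s'\cup(h\otimes h')$ decides every instance of $\Phi$.
\end{enumerate}
Then there are $\Delta$ and $\Psi$ with the following property. If $\tilde s\equiv_\Delta s$, $\tilde s'\equiv_\Delta s'$, and their restrictions $\tilde h(v),\tilde h'(v')$ satisfy $\tilde h\perp_\Psi\tilde h'$, then $\tilde s\perp_\Phi\tilde s'$.
\end{proposition}

\begin{proof}
The set in (2) is contained in $s\otimes s'$, so it implies $(s\otimes s')\restriction\Phi$. Apply Claim \ref{uniform} to the formula $\bigwedge_{\phi\in\Phi}(\phi\leftrightarrow d_{s\otimes s'}\phi)$. We get $\Delta$ and $\Psi$ such that
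$$(s\restriction\Delta)\cup(s'\restriction\Delta)\cup\big((h\otimes h')\restriction\Psi\big)$$
decides every instance of $\Phi$. By Remark \ref{easy}(3), we can enlarge $\Delta$ so that $\tilde s\equiv_\Delta s$ and $\tilde s'\equiv_\Delta s'$ imply $\tilde h\otimes\tilde h'\equiv_\Psi h\otimes h'$. If also $\tilde h\perp_\Psi\tilde h'$, then $\tilde s\cup\tilde s'$ implies the displayed set.
\end{proof}

Taking $v$ and $v'$ empty, we get:

\begin{corollary}\label{openness}
If $s\perp_\Phi s'$, then there is $\Delta$ such that $\tilde s\perp_\Phi\tilde s'$ whenever $\tilde s\equiv_\Delta s$ and $\tilde s'\equiv_\Delta s'$.
\end{corollary}

\section{Null Formulas and Minimal Types}

In this section and the next, we assume:

\begin{hypothesis}\label{hyp p}
\mbox{}
\begin{enumerate}
\item $T$ is dimensional,
\item $p$ is a non-algebraic type, based on a countable model $B_0$, and
\item all the a-models under consideration contain $B_0$.
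\end{enumerate}
\end{hypothesis}

It does not matter whether dimensionality is stated for the home sort or for all our types: by Fact \ref{dom}, every non-algebraic type dominates a non-algebraic 1-type in a home sort.

\begin{definition}
A formula $\theta(x)$ with parameters is \emph{null} when $p$ is orthogonal to every type in the variables $x$ which contains $\theta$. A type is \emph{foreign} when it is orthogonal to every type $t(x)$ which contains a null formula $\theta(x)$.
\end{definition}

Both notions are invariant under automorphisms fixing $B_0$. The type $p$ is foreign. A product of foreign types is foreign, and so is a type dominated by a foreign type. A non-algebraic foreign type $r(x)$ contains no null formula $\theta(x)$.

\begin{claim}\label{composition}
If $\nu(y)$ is null and $\gamma(x,b)$ is null for every $b$ satisfying $\nu$, then $\exists y(\nu(y)\wedge\gamma(x,y))$ is null.
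\end{claim}

\begin{proof}
Let $t(x)$ contain this formula. Let $N$ be an a-model which contains the parameters and on which $t$ is based. Let $a\models p|N$ and $c\models t|N$. Choose $b$ with $\nu(b)\wedge\gamma(c,b)$. Since $p\perp\gt bN$, we have $a\ind_Nb$. Since $p\perp\gt c{Nb}$, we have $a\ind_{Nb}c$. So $a\ind_Nc$.
\end{proof}

In particular, finite products of null sets, and their images under definable functions, are null.

\begin{claim}\label{grows}
Let $\theta(x)$ be a non-null formula over an a-model $N$. Then $\theta$ belongs to a non-algebraic type $r(x)\leq p$ which is based on $N$.
\end{claim}

\begin{proof}
Some $t\ni\theta$ is non-orthogonal to $p$. Moving a base of $t$ into $N$ over $B_0$ and the parameters of $\theta$, we may assume that $t$ is based on $N$. Take $a\models p|N$ and $b\models t|N$ with $a\nind_Nb$. Some formula $\chi\in\tp(b/Na)$ has no solution in $N$. Let $b'\in N[a]$ satisfy $\theta\wedge\chi$, and let $r=\gt{b'}N$.
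\end{proof}

By an \emph{ideal} we mean a class of formulas with parameters which contains the formulas $x=c$ and, for each tuple of variables, is closed under finite disjunctions and under passing to stronger formulas. The null formulas form an ideal.

\begin{definition}
Let $\J$ be an ideal. A type $g(x)$ in finitely many variables is \emph{$\J$-minimal} when it contains no formula $\theta(x)\in\J$ and, for some countable model $B$ on which it is based, it is the only such type extending $g|B$. When $\J$ is the ideal of null formulas, we say \emph{minimal}.
\end{definition}

A partial type $\pi(x)$ which implies no member of $\J$ extends to a type containing no member of $\J$. Hence, for $g$ and $B$ as in the definition:
\begin{equation}\label{star}
\text{if }\gamma(x)\notin g,\text{ then }\theta\wedge\gamma\in\J\text{ for some }\theta\in g|B.\tag{$*$}
\end{equation}

\begin{claim}\label{existence}
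A countable partial type in finitely many variables, which implies no member of $\J$, extends to a $\J$-minimal type.
\end{claim}

\begin{proof}
Otherwise we can choose, for $\alpha<\omega_1$, increasing countable models $B_\alpha$ containing the parameters, and extensions $t_\alpha$ of the partial type, such that: $t_\alpha$ contains no member of $\J$, $t_\alpha$ is based on $B_\alpha$, $t_\beta$ extends $t_\alpha|B_\alpha$ for $\alpha<\beta$, and $t_{\alpha+1}\neq t_\alpha$. Then $t_{\alpha+1}|B_{\alpha+1}$ forks over $B_\alpha$ for every $\alpha$, contradicting stability.
\end{proof}

The following proposition says that, in a dimensional theory, being null is an open condition on the parameters.

\begin{proposition}\label{open}
Let $N$ be an a-model.
\begin{enumerate}
\item If $\gamma(x,c)$ is null, then there is $\chi(z)\in\tp(c/N)$ such that $\gamma(x,c')$ is null whenever $\chi(c')$ holds.
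\item Every minimal type is foreign.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\J$ be the class of formulas $\gamma(x,c)$ which satisfy the conclusion of (1). It is an ideal. For example, if $\chi$ works for $\gamma(x,c)$ and $\gamma_1(x,c_1)$ implies $\gamma(x,c)$, then the formula $\exists z\big(\chi(z)\wedge\forall x(\gamma_1(x,z_1)\to\gamma(x,z))\big)$ works for $\gamma_1(x,c_1)$.

\emph{Step 1. A $\J$-minimal type $g$ is orthogonal to every type $t(y)$ which contains a null formula $\nu(y)$ over $N$.}

Suppose not. Take a sufficiently large a-model $N_1\supseteq N$, and $a\models g|N_1$, $b\models t|N_1$ with $a\nind_{N_1}b$. By \eqref{star}, $a$ satisfies a formula $\gamma(x,b,n)\in\J$ with $n\in N_1$. Let $\chi(y,z)\in\tp(bn/N)$ witness that it is in $\J$, and let
$$\delta(x,z):=\exists y\big(\nu(y)\wedge\chi(y,z)\wedge\gamma(x,y,z)\big).$$
This formula is over $N$, and all its instances are null by Claim \ref{composition}. So $\delta(x,n)\in\J$. But $\delta(x,n)\in g$, a contradiction.

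\emph{Step 2. Every null formula is in $\J$.}

Let $\theta(x,d)$ be null and not in $\J$. By Claim \ref{existence}, it belongs to a $\J$-minimal type $g$, which is non-algebraic. By dimensionality, $g\not\perp t$ for some $t$ based on $N$. Take an a-model $N_1\supseteq Nd$ on which $g$ is based, and $a\models g|N_1$, $b\models t|N_1$ with $a\nind_{N_1}b$. Enlarging the finite tuple $d$ inside $N_1$, we may assume that $ad\nind_Nb$.

Choose a finite tuple $e$ from the canonical base of $\gt{ad}{Nb}$ with $ad\nind_Ne$. As $e\in\acl(Nb)$, we have $e\ind_NN_1$, and therefore $a\nind_{N_1}e$. So $g\not\perp t'$, where $t'=\gt eN$.

Let $\langle a_id_i:i<\omega\rangle$ be a Morley sequence in $\gt{ad}{Nb}$ over $\acl(Nb)$. Then $e=f(a_{<n},d_{<n})$ for some $n$ and some definable function $f$. Each $\theta(x,d_i)$ is null and is satisfied by $a_i$. So $e$ satisfies a null formula over $d_{<n}$. Since $d\ind_Nb$, we have $d_{<n}\ind_Nb$, so $e\ind_Nd_{<n}$, and this null formula belongs to $t'$. Move its parameters into $N$ over $B_0$ and a base of $t'$. We see that $t'$ contains a null formula over $N$, contradicting Step 1.

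This proves (1), and shows that $\J$-minimal means minimal. As $N$ was arbitrary, Step 1 gives (2).
\end{proof}

\begin{proposition}\label{minimal}
Let $g(x)$ be a minimal type.
\begin{enumerate}
\item For every $\Delta$ there is $\theta\in g$ such that the formula
$$\theta(x)\wedge\neg\big(\psi(x,c)\leftrightarrow d_g\psi(c)\big)$$
is null for all $\psi\in\Delta$ and $c\in\C$.
\item If $q\not\perp g$ then $q\geq g$.
\item If $\tau$ is an automorphism fixing $\acl(\emptyset)$ pointwise, then $\tau g\sim g$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $B$ witness that $g$ is minimal, and let $N\supseteq B$ be an a-model.

(1) Fix $\psi\in\Delta$. By \eqref{star}, for each $c$ there is $\theta_c\in g|B$ which works for $\psi$ and $c$. By Proposition \ref{open}(1), it works for all $c'$ satisfying some formula in $\tp(c/N)$. By compactness, a finite conjunction of the $\theta_c$ works for all $c$.

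(2) We may assume that $q$ is based on $N$. Take $a\models q|N$ and $b\models g|N$ with $a\nind_Nb$. By \eqref{star}, $\tp(b/Na)$ contains a null formula. So $\gt b{Na}\perp g$ by Proposition \ref{open}(2). Apply Proposition \ref{criterion}.

(3) Let $g$ be based on the countable tuple $d$. Choose $\tau'$ fixing $\acl(\emptyset)$ with $\tau'd$ independent from $(d,\tau d)$. By dimensionality and Fact \ref{orth}(3), $\tau'g$ is non-orthogonal to $g$ and to $\tau g$. The property in (2) is preserved by all automorphisms. Hence $g\sim\tau'g\sim\tau g$.
\end{proof}

\section{Approximating Foreign Types}

A foreign type may be orthogonal to all the minimal types. Nevertheless, any finite part of it is realized over finitely many of them.

\begin{theorem}\label{density}
Let $s(x)$ be a foreign type in finitely many variables, and let $\Delta$ be given. Then there are minimal types $g_1,\dots,g_k$ (possibly $k=0$) and a type $t(x)$ such that
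$$t\equiv_\Delta s\quad\text{and}\quad t\leq g_1\otimes\dots\otimes g_k.$$
\end{theorem}

\begin{proof}
Let $B\supseteq B_0$ be a countable model on which $s$ is based. Consider the types which extend $s|B$ and are dominated by a finite product of minimal types. There are such types, namely the algebraic extensions of $s|B$. Choose one, $t$, with $R_\Delta(t)$ maximal, and let $h\geq t$ be a finite product of minimal types. Assume towards a contradiction that $t\not\equiv_\Delta s$.

Let $d$ be a countable tuple on which $t$ and $h$ are based, and let $e\in\dcl(d)$ be the canonical parameter of $t\restriction\Delta$. We claim that $\tp(e/B)$ contains no null formula. Otherwise $s\perp\gt eB$. Let $a\models t|\acl(Bd)$. Then $a\models s|B$, so $a\ind_Be$. Thus $t$ and $s$ agree over $\acl(Be)$, and $t\equiv_\Delta s$ by Fact \ref{local}(2). This proves the claim.

By Claim \ref{existence}, $\tp(e/B)$ extends to a minimal type $g$. Let $N_1\supseteq Bd$ be an a-model on which $g$ is based. Let $e^*\models g|N_1$ and $N_2=N_1[e^*]$. Choose an automorphism $\tau$ fixing $B$, with $\tau e=e^*$ and $\tau d\subseteq N_2$. The type $t^*=\tau t$ is based on $N_2$. By Proposition \ref{minimal}(3),
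$$t^*\leq\tau h\sim h.$$
So if $b\models h|N_2$, then $N_2[b]$ contains a realization $a^*$ of $t^*|N_2$. Let $t^+=\gt{a^*}{N_1}$. It extends $s|B$.

We check that $e^*b$ dominates $a^*$ over $N_1$. Suppose $c\ind_{N_1}e^*b$. Then $bc\ind_{N_1}e^*$, so $bc\ind_{N_1}N_2$. Hence $c\ind_{N_1}N_2$ and $c\ind_{N_2}b$. The latter gives $c\ind_{N_2}a^*$, so $c\ind_{N_1}a^*$. Therefore $t^+\leq g\otimes h$.

The type $t^*$ extends $t^+|N_1$. The canonical parameter of $t^*\restriction\Delta$ is $e^*$, which is not in $N_1$. So $t^*\not\equiv_\Delta t^+$. By Fact \ref{local}(1),
$$R_\Delta(t^+)>R_\Delta(t^*)=R_\Delta(t),$$
contradicting the choice of $t$.
\end{proof}

\section{Dominating a Type over a Fixed Model}

\begin{theorem}\label{three model}
Suppose:
\begin{enumerate}
\item $T$ is countable, stable and dimensional,
\item $M$ is an a-model, and
\item $p$ is a non-algebraic type.
\end{enumerate}
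Then $p$ dominates a non-algebraic type which is based on $M$.
\end{theorem}

The proof is by contradiction and needs several preparations. Until it is completed, we assume:

\begin{hypothesis}\label{bad}
\mbox{}
\begin{enumerate}
\item $T$, $M$ and $p$ are a counterexample to Theorem \ref{three model},
\item $B_0$ is a countable model on which $p$ is based,
\item $N$ is an a-model containing $M\cup B_0$, and
\item $\sigma$ is an automorphism fixing $M$ pointwise, with $\sigma N\ind_MN$.
\end{enumerate}
\end{hypothesis}

The words null, foreign and minimal refer to $p$.

\begin{claim}\label{perp minimal}
If $r\leq p$ and $g$ is minimal, then each of $r,\sigma r$ is orthogonal to each of $g,\sigma g$.
\end{claim}

\begin{proof}
Move a base of $g$ into $M$ over $\acl(\emptyset)$. By Proposition \ref{minimal}(3), $g$ is equivalent to a non-algebraic type based on $M$. So $p\not\geq g$, and $r\perp g$ by Proposition \ref{minimal}(2). It follows that $\sigma r\perp\sigma g$. Finally, $\sigma g\sim g$.
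\end{proof}

\begin{claim}\label{one factor}
Let $g(x)$ be a minimal type based on $N$, and let $\Delta,\Phi$ be given. Then there is a type $r\leq p$, based on $N$, with $r\equiv_\Delta g$ and $r\perp_\Phi\sigma r$.
\end{claim}

\begin{proof}
Regard each $\phi(x,x',z)\in\Phi$ as a formula in $x$ with parameter variables $x',z$. Let $\theta\in g$ be given by Proposition \ref{minimal}(1) for $\Delta\cup\Phi$. Moving its parameters into $N$ over $B_0$ and a base of $g$, we may assume that $\theta$ is over $N$. By Claim \ref{grows}, $\theta$ belongs to a non-algebraic $r\leq p$ based on $N$. As $r$ contains no null formula, $r\equiv_{\Delta\cup\Phi}g$.

Suppose that $r(x)\cup\sigma r(x')$ does not decide $\phi(x,x',c)$, where $\phi\in\Phi$. Let $N_1$ be an a-model containing $N$, $\sigma N$ and $c$. There are $a\models r|N_1$ and $a'\models\sigma r|N_1$ such that
$$\neg\big(\phi(a,a',c)\leftrightarrow d_g\phi(a',c)\big).$$
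By the choice of $\theta$, the type $\tp(a/N_1a')$ contains a null formula. Since $r$ is foreign, $\gt a{N_1a'}\perp r$. By Proposition \ref{criterion}, $\sigma r\geq r$. Hence $r\geq\sigma^{-1}r$.

Let $r$ be based on a countable $d\subseteq N$, and let $d'=\sigma^{-1}d$. Then $d'\ind_Md$. Choose a countable model $M_0\subseteq M$ with $d\ind_{M_0}M$ and $d'\ind_{M_0}Md$. Let $d''\subseteq M$ realize $\tp(d'/M_0)$. By stationarity, $d''$ and $d'$ have the same type over $M_0d$. An automorphism fixing $d$ and sending $d'$ to $d''$ fixes $r$, and sends $\sigma^{-1}r$ to a non-algebraic type based on $M$. That type is dominated by $r$, and so by $p$. This contradicts Hypothesis \ref{bad}.
\end{proof}

\begin{definition}
A type $s$ in finitely many variables is \emph{flexible} when for all $\Delta,\Phi$ there is a foreign type $\tilde s$, based on $N$, such that $\tilde s\equiv_\Delta s$ and $\tilde s\perp_\Phi\sigma\tilde s$.
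\end{definition}

Proposition \ref{products} is the main point of the proof. We replace the factors of a product one at a time. The factors not yet replaced are orthogonal to the new factor, so they can be treated as parameters.

\begin{proposition}\label{products}
A finite product of minimal types based on $N$ is flexible.
\end{proposition}

\begin{proof}
We use induction on the number of factors. The empty product is trivially flexible. Consider $g(u)\otimes h(v)$, where $g$ is minimal and $h$ is a product with fewer factors. Let $\Delta$ and $\Phi$ be given, where the members of $\Phi$ have the form $\phi(uv,u'v',z)$.

By Claim \ref{one factor} and Remark \ref{easy}(3), there is $r(u)\leq p$, based on $N$, such that:
\begin{enumerate}
\item the type $s:=r\otimes h$ satisfies $s\equiv_\Delta g\otimes h$, and
\item $r\perp_\Phi\sigma r$, where $v,v',z$ are regarded as parameter variables.
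\end{enumerate}

We show that $s\cup\sigma s\cup(h\otimes\sigma h)$ decides every instance $\phi(uv,u'v',c)$ of $\Phi$. Let $K$ be an a-model containing $N$, $\sigma N$ and $c$. Let $ab\models s|K$ and $a'b'\models\sigma s|K$, with $bb'\models(h\otimes\sigma h)|K$. By Claim \ref{perp minimal}, both $r$ and $\sigma r$ are orthogonal to $h\otimes\sigma h$. So
$$a\models r|Kbb'\quad\text{and}\quad a'\models\sigma r|Kbb'.$$
By (2) and Remark \ref{easy}(2), $\phi(ab,a'b',c)$ holds if and only if $\phi(uv,u'v',c)$ belongs to $s\otimes\sigma s$.

Let $\Delta_1\supseteq\Delta$ and $\Psi$ be given by Proposition \ref{control} for $s$ and $\sigma s$. By the induction hypothesis and Remark \ref{easy}(3), there is a foreign $\tilde h$, based on $N$, such that $r\otimes\tilde h\equiv_{\Delta_1}s$ and $\tilde h\perp_\Psi\sigma\tilde h$. Let $\tilde s=r\otimes\tilde h$. It is foreign and based on $N$, and $\sigma\tilde s\equiv_{\Delta_1}\sigma s$. So $\tilde s\perp_\Phi\sigma\tilde s$, and $\tilde s\equiv_\Delta g\otimes h$.
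\end{proof}

\begin{proposition}\label{flexible}
Every foreign type $s(x)$ in finitely many variables, which is based on $N$, is flexible.
\end{proposition}

\begin{proof}
Let $\Delta,\Phi$ be given. By Theorem \ref{density}, there are $t\equiv_\Delta s$ and a finite product $h(v)$ of minimal types with $t\leq h$. Moving their bases into $N$ over $B_0$ and a base of $s$, we may assume that $t$ and the factors of $h$ are based on $N$. Let $b\models h|N$, let $a\in N[b]$ realize $t|N$, and let $w(x,v)=\gt{ab}N$.

By Fact \ref{prime}, there is a countable set $\rho(x,v)\subseteq w|N$, closed under conjunctions, such that $\rho(x,b)$ implies $\tp(a/Nb)$. Then:
\begin{equation}\label{isolation}
\text{if }\alpha\in w,\text{ then }\forall x(\chi\to\alpha)\in h\text{ for some }\chi\in\rho.\tag{$**$}
\end{equation}
This is clear when $\alpha$ is over $N$. In general, move the parameters of $\alpha$ into $N$ over a base of $w$ and the parameters of $\rho$.

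It follows that $w\cup\sigma w\cup(h\otimes\sigma h)$ is complete. Indeed, let $K\supseteq N\cup\sigma N$ be an a-model, let $a_1b_1\models w|K$ and $a_2b_2\models\sigma w|K$, and assume $b_1\ind_Kb_2$. By \eqref{isolation}, $a_1b_1\models w|Kb_2$. So $b_2\models\sigma h|Ka_1b_1$. By the image of \eqref{isolation} under $\sigma$, we get $a_2b_2\models\sigma w|Ka_1b_1$.

Let $\Delta_1\supseteq\Delta$ and $\Psi$ be given by Proposition \ref{control} for $w$, $\sigma w$ and $\Phi$. By \eqref{isolation} and Claim \ref{uniform}, there are $\chi\in\rho$ and $\Delta_2$ such that $(h\restriction\Delta_2)\cup\{\chi\}$ implies $w\restriction\Delta_1$. Enlarge $\Delta_2$ so that $\exists x\chi$ belongs to $h\restriction\Delta_2$.

By Proposition \ref{products}, there is a foreign $\tilde h\equiv_{\Delta_2}h$, based on $N$, with $\tilde h\perp_\Psi\sigma\tilde h$. Let $\tilde b\models\tilde h|N$, and choose $\tilde a\in N[\tilde b]$ satisfying $\chi(x,\tilde b)$. The type $\tilde w=\gt{\tilde a\tilde b}N$ contains $\tilde h$ and $\chi$, so $\tilde w\equiv_{\Delta_1}w$. Hence $\tilde w\perp_\Phi\sigma\tilde w$.

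Let $\tilde s=\gt{\tilde a}N$. Then $\tilde s\leq\tilde h$, so $\tilde s$ is foreign. Also $\tilde s\equiv_\Delta t\equiv_\Delta s$. Every completion of $\tilde s\cup\sigma\tilde s$ extends to a completion of $\tilde w\cup\sigma\tilde w$, and $\Phi$ does not mention $v,v'$. So $\tilde s\perp_\Phi\sigma\tilde s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three model}]
Choose a non-algebraic 1-type $s_0(x)\leq p$ based on $N$, and let $\Delta_0=\{x=z\}$. Enumerate the formulas $\phi(x,x',z)$ as $\langle\phi_n:n<\omega\rangle$, and the formulas $\psi(x,z)$ as $\langle\psi_n:n<\omega\rangle$. Here $z$ ranges over all finite tuples of variables.

We choose by induction foreign types $s_n(x)$ based on $N$, and finite sets $\Delta_n$, such that:
\begin{enumerate}
\item $s_{n+1}\equiv_{\Delta_n}s_n$,
\item $\Delta_n\cup\{\psi_n\}\subseteq\Delta_{n+1}$, and
\item every type $s\equiv_{\Delta_{n+1}}s_{n+1}$ satisfies $s\perp_{\{\phi_n\}}\sigma s$.
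\end{enumerate}
Given $s_n$ and $\Delta_n$, Proposition \ref{flexible} yields $s_{n+1}$ satisfying (1) and $s_{n+1}\perp_{\{\phi_n\}}\sigma s_{n+1}$. Corollary \ref{openness} then yields $\Delta_{n+1}$.

The union of the sets $s_n\restriction\Delta_n$ is a complete type $s$, and it is based on $N$. By the choice of $\Delta_0$, it is non-algebraic. By (3), $s\perp\sigma s$. By Fact \ref{orth}(3), $s$ is orthogonal to every type based on $M$. This contradicts dimensionality.
\end{proof}

We now drop Hypothesis \ref{bad}.

\begin{corollary}\label{splitting}
Let $T$ be countable, stable and dimensional, and let $M\subseteq N\subseteq N'$ be a-models. Then $N'=N[I]$ for some set $I$ with $I\ind_MN$.
\end{corollary}

\begin{proof}
Let $I\subseteq N'$ be maximal with $I\ind_MN$, and take $N_1=N[I]$ inside $N'$. Suppose that $c\in N'\setminus N_1$. By Theorem \ref{three model}, $\gt c{N_1}$ dominates a non-algebraic type $q$ based on $M$. By Fact \ref{dom}, some $b\subseteq N'$ realizes $q|N_1$. Then $b\ind_MN_1$, so $Ib\ind_MN$. As $b\not\subseteq I$, this contradicts maximality.
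\end{proof}

\begin{corollary}\label{descent}
Let $T$ be countable, stable and dimensional, and let $p$ be a type.
\begin{enumerate}
\item If $\tau$ is an automorphism fixing $\acl(\emptyset)$ pointwise, then $\tau p\sim p$.
\item For every a-model $M$, $p$ is domination-equivalent to a type in the same variables which is based on $M$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Let $p$ be based on a countable $d$. Choose an a-model $M$ independent from $(d,\tau d)$, and an a-model $N\supseteq Md$. Let $a\models p|N$. By Corollary \ref{splitting}, $N[a]=N[I]$ with $I\ind_MN$. By Fact \ref{prime}, there is a countable $I_0\subseteq I$ such that $\tp(a/NI_0)$ is implied by a countable subset of itself. So $p|N$ is realized in $N[I_0]$. Since also $I_0\subseteq N[a]$, we have $p\sim q$, where $q=\gt{I_0}N$. The type $q$ is based on $M$.

By stationarity, $d$ and $\tau d$ have the same type over $M$. So some automorphism fixes $M$, and hence $q$, and sends $p$ to $\tau p$. Therefore $\tau p\sim q\sim p$.

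(2) Move $d$ into $M$ over $\acl(\emptyset)$ and apply (1).
\end{proof}

\section{Does the Domination Monoid Depend on the Monster Model?}

In this section, $T$ is an arbitrary complete theory. We first show that instability produces many domination classes. For theories with the independence property, the dependence of $\Inv(\U)$ on $\U$ is due to Mennuni \cite[Section 4]{Me}. We include that case, since we need it in the following form.

\begin{proposition}\label{unstable}
Suppose:
\begin{enumerate}
\item $T$ is unstable,
\item $\mu\geq|T|$, and sets of cardinality $\mu^+$ are small in $\U$.
\end{enumerate}
Then there is a type $q$ over $\U$, invariant over a set of cardinality $\mu^+$, which is not dominated by any type invariant over a set of cardinality at most $\mu$.
\end{proposition}

\begin{proof}
We begin with an observation. Let $p$ be $B$-invariant, and let $p\geq q$ be witnessed by a set of formulas $\rho$ over a small set $A\supseteq B$. Then for all $\phi(y,z)$ and $b\in\U$:
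\begin{quote}
$(\dagger)$ there is a finite $a\subseteq A$ such that, for every $b'$ realizing $\tp(b/Ba)$, we have $\phi(y,b')\in q$ if and only if $\phi(y,b)\in q$.
\end{quote}
Indeed, we may assume that $\phi(y,b)\in q$. Then $\forall y(\chi(x,y,a)\to\phi(y,b))\in p$ for some finite conjunction $\chi$ of members of $\rho$. By invariance, the same holds with $b'$ in place of $b$.

Let $\kappa=\mu^+$. In each of the two cases below, $q$ is finitely satisfiable in a set $\{a_i:i<\kappa\}$. We assume that $p,B,A$ are as above, with $|B|\leq\mu$ and $\{a_i:i<\kappa\}\subseteq A$, and contradict $(\dagger)$.

\emph{Case a: $T$ is NIP.} Take an indiscernible sequence $\langle a_ib_i:i<\kappa\rangle$ such that $\phi(a_i,b_j)$ holds if and only if $i<j$. Let $q$ be the limit type of the $a_i$ over $\U$, and let $b$ realize the limit type of the $b_j$ over $A$. Then $\phi(y,b)\in q$, while $\phi(y,b_j)\notin q$ for every $j$. For a finite $a\subseteq A$, there are at most $\mu$ formulas over $Ba$, and the truth value of each is eventually constant on the $b_j$. So some $b_j$ realizes $\tp(b/Ba)$, contradicting $(\dagger)$.

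\emph{Case b: $T$ has the independence property.} Let $\phi(y,z)$ shatter $\{a_i:i<\kappa\}$. Let $q$ be the limit of the $a_i$ along a uniform ultrafilter $\mathcal D$ on $\kappa$. The map
$$\pi:S_z(A)\to2^\kappa,\qquad\pi(\tp(b/A))=\{i:\phi(a_i,b)\},$$
is continuous and onto, and $\phi(y,b)\in q$ if and only if $\pi(\tp(b/A))\in\mathcal D$.

Let $Z\subseteq S_z(A)$ be a minimal closed set which is mapped onto $2^\kappa$. By minimality, every non-empty relatively open subset of $Z$ contains a whole fibre of $\pi\restriction Z$. Hence, for a relatively clopen $C\subseteq Z$, the set $\pi(C)$ is the closure of the open set $2^\kappa\setminus\pi(Z\setminus C)$. By the countable chain condition, $\pi(C)$ depends on countably many coordinates.

Take $b$ with $\tp(b/A)\in Z$, and let $a$ be given by $(\dagger)$. The set $F$ of members of $Z$ which extend $\tp(b/Ba)$ is the intersection of a directed family of at most $\mu$ relatively clopen sets. By compactness, $\pi(F)$ is the intersection of their images. So $\pi(F)$ is non-empty and depends on at most $\mu$ coordinates. Therefore it contains both a member of $\mathcal D$ and a non-member of $\mathcal D$, contradicting $(\dagger)$.
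\end{proof}

\begin{theorem}\label{characterization}
For a countable complete theory $T$, the following are equivalent:
\begin{enumerate}
\item $T$ is stable and dimensional,
\item $|\Inv(\U)|\leq2^{\aleph_0}$ for every monster model $\U$,
\item $T$ is bounded,
\item $\mathfrak e:\Inv(\U_0)\to\Inv(\U_1)$ is surjective for all $\U_0,\U_1$.
\end{enumerate}
If these conditions hold, then $\mathfrak e$ is an isomorphism.
\end{theorem}

\begin{proof}
Assume (1). A type is determined by a countable base and a countable list of definitions. So there are at most $2^{\aleph_0}$ types up to conjugation over $\acl^{eq}(\emptyset)$, and (2) follows from Corollary \ref{descent}(1). Clause (4) follows from Corollary \ref{descent}(2). By Fact \ref{dom}, domination between types based on $\U_0$ can be tested over $\U_0$. So $\mathfrak e$ is injective, and it preserves and reflects $\geq$. It also preserves products. Clearly, (2) implies (3).

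Assume that (1) fails. It suffices to show that for every cardinal $\lambda$, we have $|\Inv(\U)|\geq\lambda$ for all sufficiently saturated $\U$, since then (3) and (4) both fail. If $T$ is unstable, apply Proposition \ref{unstable} to an increasing sequence of $\lambda$ infinite cardinals $\mu$. The resulting types are pairwise inequivalent. If $T$ is stable, some non-algebraic type is orthogonal to every type based on $\acl^{eq}(\emptyset)$. By Fact \ref{orth}(3), its conjugates along a Morley sequence of length $\lambda$ of bases are pairwise orthogonal, and so pairwise inequivalent.
\end{proof}

\section{Continuations}

The countability of $T$ is essential to the last step of the proof of Theorem \ref{three model}. At each stage we preserve only finitely many definitions, so the construction cannot be continued past a limit stage. What remains of Conjecture \ref{conj} is therefore:

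\begin{question}
Is every dimensional stable theory in an uncountable language bounded?
\end{question}

It would also be interesting to describe the ordered monoid $\Inv(\U)$ of a countable dimensional theory. In particular, we do not know whether any two non-orthogonal types in such a theory dominate a common non-algebraic type.

\end{document}
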